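\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\uhr}{{\upharpoonright}}

\title[A short proof of irreducibility]{A short proof of the irreducibility\\
of enumerable betting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barmpalias and Liu showed that some real which is not Martin-L\"of random defeats
every kastergale and every muchgale. These are the left-c.e.\ supermartingales whose
favored outcome is partial computable, or which abstain from betting periodically.
Their theorem answers questions of Kastermans and Hitchcock, and its proof goes through
a chain of reductions between games. We prove the full theorem by a direct finite
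extension argument, with no games and no induction on the number of strategies. The main
observation is that about $\log r$ bits specify a level of the binary tree from which
given bounded left-c.e.\ supermartingales can drop by only $2/r$, on average, during the
next $n$ bets. This number of bits does not depend on $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A gambler facing a sequence of coin tosses has to decide when to bet, which outcome to
back, and how much to stake. One may ask whether she loses any power when one of the
first two decisions is constrained. For computable strategies she does not. For
strategies whose capital can only be approximated from below, Barmpalias and Liu
\cite{BL21} proved that she does. This note gives a short proof of their result.

\medskip
\noindent\textbf{Kastermans' question.}
A \emph{supermartingale} is a function $M\colon 2^{<\omega}\to[0,\infty)$ with
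\[
2M(\sigma)\geq M(\sigma0)+M(\sigma1)\qquad\text{for every string $\sigma$.}
\]
It \emph{succeeds} on a real $x\in2^\omega$ if $\sup_n M(x\uhr n)=\infty$. A real-valued
function $f$ is \emph{left-c.e.} if the relation $q<f(\sigma)$, for rational $q$, is
computably enumerable. The \emph{1-random} (Martin-L\"of random) reals are those on which
no left-c.e.\ supermartingale succeeds.

\begin{definition}[Restricted strategies]\label{def:restricted}
A left-c.e.\ supermartingale $M$ is
\begin{itemize}
\item a \emph{kastergale} if there is a partial computable function $p$ from strings to
bits such that $M(\sigma b)\geq M(\sigma(1-b))$ whenever $p(\sigma){\downarrow}=b$, and
$M(\sigma0)=M(\sigma1)$ whenever $p(\sigma){\uparrow}$;
\item a \emph{muchgale} if there are $i<l$ such that
$M(\sigma0),M(\sigma1)\leq M(\sigma)$ whenever $|\sigma|\equiv i\pmod l$.
\end{itemize}
We call $M$ \emph{restricted} if it is of either kind. A kastergale whose $p$ is total
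and constant is \emph{single-sided}.
\end{definition}

Kastermans asked whether every real that is not 1-random admits a successful kastergale.
Hitchcock asked the same about a subclass of the kastergales; see \cite[\S7.9]{DH}.

\subsection{Our contribution}
We give a new proof of the following.

\begin{theorem}[Barmpalias and Liu]\label{thm:main}
Some real $x$ is not 1-random, although every kastergale and every muchgale is bounded
along $x$.
\end{theorem}

This is the strongest of the three separation theorems in \cite{BL21}. The other two, on
single-sided strategies and on kastergales alone, are special cases.

The idea is as follows. Against finitely many restricted strategies, we can find $n$
consecutive outcomes such that each strategy gains nothing on at least $g$ of them, and
describing these outcomes takes $O(\log g)$ bits. Along them, the excess of a strategy
over its least possible capital in this block of $n$ bets grows by a factor of at most
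$2^{n-g}$. So they are harmless if the block starts at a level where the average excess
is a small multiple of $2^{g-n}$. We show that such a level can be described with
$n-g+O(1)$ bits, given $g$. Hence $n$ bits of the real cost only $n-g+O(\log g)$ bits of
description.

\subsection{Previous work}
Muchnik \cite{Mu} proved the separation for strategies that bet only at even or only at
odd positions, and quantitative versions appear in \cite{BL22}. Barmpalias, Fang and
Lewis-Pye \cite{BFL} treated effective mixtures of computable single-sided martingales.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{BL21}.
It reduces a finite game, by nesting, to a game with a dynamic goal, then to a game with
additional rules, and then to a variance game. The last of these is won by induction on
the number of strategies.

We use no result of \cite{BL21}, but we keep one of its central ideas: bounded
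supermartingales have bounded total variance, so they are nearly constant on most blocks.
Claim~\ref{claim:flat} is a form of this standard second-moment estimate. The case
distinction in Lemma~\ref{lem:safe}, on whether a favored outcome is ever declared, is
also used against a single kastergale in \cite{BL21}. Subtracting a known lower bound from
a strategy and limiting how often the remainder can double is a device found in
\cite{BL22}.

Three further tools are standard. These are stopping a strategy at a threshold, as in the
savings trick \cite[\S6.3]{DH}; adding strategies one at a time with small weights
\cite[\S7.4]{Ni}; and giving as advice the number of searches that halt. The step that we
believe to be new is Lemma~\ref{lem:level}, together with its use in place of the games.

\subsection{Organization}
The whole proof of Theorem~\ref{thm:main} is in \S\ref{sec:defeat}. In
\S\ref{sec:subclasses} we note a larger class of strategies to which it applies, and
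\S\ref{sec:conclusion} says what it leaves open.

\subsection{Notation}
We write $2^n$ for the set of binary strings of length $n$, $\emptyset$ for the empty
string, $\sigma\tau$ for concatenation, and $\preceq$, $\prec$ for the prefix and proper
prefix relations. The average of a function $f$ at \emph{level} $h$ is
\[
\E_h f:=2^{-h}\sum_{\rho\in2^h}f(\rho).
\]
If $f$ is a supermartingale, then $\E_hf$ is nonincreasing in $h$.

Prefix-free Kolmogorov complexity is denoted by $K$. Besides its basic properties, we use
only the easy direction of the Levin--Schnorr theorem \cite[\S6.2]{DH}: if
$n-K(x\uhr n)$ is unbounded above, then $x$ is not 1-random.

\section{Defeating kastergales and muchgales}\label{sec:defeat}

The real is built by finite extensions, which the following lemma supplies.

\begin{lemma}[Extension]\label{lem:ext}
Let $M_0,\dots,M_{k-1}$, with $k\geq1$, be restricted supermartingales with values in
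$[0,1]$, and let $S=\sum_{j<k}M_j$. If $S(\sigma)<1$, then for every $d$ there is
$\sigma'\succ\sigma$ with
\[
S(\sigma')<1\qquad\text{and}\qquad K(\sigma')\leq|\sigma'|-d.
\]
\end{lemma}

Its proof has two independent ingredients, which are combined in \S\ref{sec:combine}.
\begin{enumerate}[1.]
\item \emph{Safe steps} (\S\ref{sec:safe}). A restricted strategy can be denied a gain
many times, using very little advice. This part uses the restriction.
\item \emph{Flat levels} (\S\ref{sec:flat}). A level where the strategies are nearly
constant has a short description. This part uses left-computable enumerability.
\end{enumerate}
We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:ext}]
For a restricted $M$ and an integer $c\geq1$, let
\[
M^c(\sigma):=
\begin{cases}
1&\text{if $M(\pi)>c$ for some $\pi\preceq\sigma$,}\\
M(\sigma)/c&\text{otherwise.}
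\end{cases}
\]
This function has values in $[0,1]$. It is left-c.e., being the maximum of
$\min\{1,M/c\}$ and the indicator of a c.e.\ set. If $\sigma$ falls under the first case,
then $M^c$ equals $1$ at $\sigma$, $\sigma0$ and $\sigma1$. If not, then
$M^c(\sigma b)=\min\{1,M(\sigma b)/c\}$ for both bits $b$. It follows that $M^c$ is a
restricted supermartingale, with the same $p$ or the same $i,l$ as $M$.

Let $M_0,M_1,\dots$ list the countably many restricted supermartingales; the list need not
be effective. We choose integers $c_j$ and strings
$\emptyset=\sigma_0\prec\sigma_1\prec\cdots$ such that, for all $k\geq1$,
\begin{equation}\label{eq:invariant}
\sum_{j<k}M_j^{c_j}(\sigma_k)<1
\qquad\text{and}\qquad
K(\sigma_k)\leq|\sigma_k|-k.
\end{equation}
Suppose that $\sigma_k$ and $c_0,\dots,c_{k-1}$ have been chosen. Since
$M_k^c(\sigma_k)\to0$ as $c\to\infty$, there is $c_k$ with
$\sum_{j\leq k}M_j^{c_j}(\sigma_k)<1$. Lemma~\ref{lem:ext} now provides $\sigma_{k+1}$.

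By \eqref{eq:invariant}, the real $x=\bigcup_k\sigma_k$ is not 1-random. If $M_j$ exceeded
$c_j$ on a prefix of $x$, then $M_j^{c_j}(\sigma_k)=1$ for all large $k$, contrary to
\eqref{eq:invariant}. So each $M_j$ is bounded along $x$.
\end{proof}

\subsection{Safe steps}\label{sec:safe}
Call the step from $\sigma$ to $\sigma b$ \emph{safe} for $M$ if
$M(\sigma b)\leq M(\sigma)$.

\begin{lemma}\label{lem:safe}
For each restricted $M$ there is a partial computable function $w$ with the following
property. For all large $g$ and all strings $\rho$, there is $a\leq g$ such that
$\theta=w(\rho,g,a)$ is defined, $|\theta|=g^2$, and at least $g$ of the steps from $\rho$
to $\rho\theta$ are safe for $M$.
\end{lemma}

\begin{proof}
For a muchgale with period $l$, the string $0^{g^2}$ works whenever $g\geq l$.

Let $M$ be a kastergale with function $p$. Unless $p(\sigma){\downarrow}=b$, we have
$M(\sigma b)\leq M(\sigma(1-b))$, so the step from $\sigma$ to $\sigma b$ is safe. Given
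$\rho$ and $g$, put $\tau_0=\emptyset$. Once $\tau_a$ is defined, run the computations
$p(\rho\tau_a0^e)$, for $e<g$, in parallel. If one halts, take the first to do so, let $b$
be its output, and put $\tau_{a+1}=\tau_a0^e(1-b)$. Thus $|\tau_a|\leq ag$, and at least
$a$ of the steps from $\rho$ to $\rho\tau_a$ are safe. For $a\leq g$, let $w(\rho,g,a)$ be
$\tau_a$ padded with zeros to length $g^2$.

Take the largest $a\leq g$ for which $\tau_a$ is defined. If $a=g$, we have $g$ safe steps
already. If $a<g$, the padding has at least $g$ zeros. Its first $g$ steps are safe,
because $p(\rho\tau_a0^e){\uparrow}$ for all $e<g$.
\end{proof}

\subsection{Flat levels}\label{sec:flat}
Fix left-c.e.\ supermartingales $M_0,\dots,M_{k-1}$ with values in $[0,1]$, whose sum $S$
satisfies $S(\emptyset)\leq1$. Given a block length $n\geq1$, define the \emph{floors}
\[
F_j(\rho):=\min_{\tau\in2^n}M_j(\rho\tau)
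\qquad\text{and}\qquad
F:=\sum_{j<k}F_j.
\]
They are left-c.e., uniformly in $n$. From every string there is a safe step for $M_j$, so
\begin{equation}\label{eq:floor}
F_j(\rho)\leq M_j(\rho\tau)\qquad\text{whenever $|\tau|\leq n$.}
\end{equation}
In particular $0\leq F\leq S$. We look for a level $h$ that is flat, in the sense that
$\E_h(S-F)$ is small.

\begin{claim}\label{claim:flat}
Let $n,r\geq1$ and $L=nk^2r^22^n$. Among any $L$ consecutive levels there is a level $h$
with $\E_h(S-F)\leq1/r$.
\end{claim}

\begin{proof}
Let $V=\sum_{j<k}(1-M_j)^2$, so that $0\leq V\leq k$. Fix $j$ and $\rho$, and for
$\tau\in2^n$ write $u=1-M_j(\rho)$ and $v_\tau=1-M_j(\rho\tau)$. Then
\[
v_\tau^2-u^2=(v_\tau-u)^2+2u(v_\tau-u).
\]
Average over $\tau$. The last term has nonnegative average, since $u\geq0$ and $M_j$ is a
supermartingale. For some $\tau$ we have $v_\tau-u=M_j(\rho)-F_j(\rho)$. So the average of
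$v_\tau^2-u^2$ is at least $2^{-n}(M_j(\rho)-F_j(\rho))^2$. Summing over $j$, averaging
over $\rho\in2^h$ and applying the Cauchy--Schwarz inequality, we get
\[
\E_{h+n}V-\E_hV\;\geq\;2^{-n}\sum_{j<k}\E_h\big((M_j-F_j)^2\big)
\;\geq\;\frac{\big(\E_h(S-F)\big)^2}{k2^n}.
\]
If the claim failed, we could add these inequalities for $k^2r^22^n$ levels spaced $n$
apart. The average of $V$ would then increase by more than $k$, which is impossible.
\end{proof}

Naming one of these $L$ levels directly could take more than $n$ bits, which we cannot
afford. The next lemma reduces the number of candidates to $r+1$.

\begin{lemma}\label{lem:level}
There is a partial computable function $\lambda$ such that for all $n,r\geq1$ there is
$t\leq r$ for which $h=\lambda(n,r,t)$ is defined and $\E_h(S-F)\leq2/r$.
\end{lemma}

\begin{proof}
With $L$ as in Claim~\ref{claim:flat}, consider the intervals of levels
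\[
I_t:=\big[(r+1-t)L,\ (r+2-t)L\big)\qquad(0\leq t\leq r+1).
\]
Note that they move \emph{toward the root} as $t$ increases. To compute $\lambda(n,r,t)$,
search for a level $h\in I_t$ with
\[
\E_hF>\frac{t-1}{r},
\]
and output the first one found. This condition is c.e.\ because $F$ is left-c.e. The search
succeeds for $t=0$. It fails for $t=r+1$, since $\E_hF\leq\E_hS\leq S(\emptyset)\leq1$.

Take the largest $t\leq r$ for which the search succeeds, and let $h=\lambda(n,r,t)$. By
Claim~\ref{claim:flat}, some $h'\in I_{t+1}$ has $\E_{h'}(S-F)\leq1/r$. The search fails
for $t+1$, so $\E_{h'}F\leq t/r$. Since $h'<h$ and $S$ is a supermartingale,
\[
\E_hS\;\leq\;\E_{h'}S\;\leq\;\E_{h'}F+\frac1r\;\leq\;\frac{t+1}{r}\;<\;\E_hF+\frac2r.
\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ext}}\label{sec:combine}
The shifted functions $\tau\mapsto M_j(\sigma\tau)$ are again restricted, and
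$K(\sigma\tau)\leq K(\tau)+O(1)$ for fixed $\sigma$. So we may assume that
$\sigma=\emptyset$. Fix a positive integer $C$ with $S(\emptyset)+2/C<1$. For large $g$, put
\[
n=kg^2\qquad\text{and}\qquad r=C\,2^{n-g}.
\]
By Lemma~\ref{lem:level} there is $t\leq r$ such that $h=\lambda(n,r,t)$ satisfies
$\E_h(S-F)\leq2/r$.

Let $w_j$ be the function that Lemma~\ref{lem:safe} gives for $M_j$. For each
$\rho\in2^h$, apply that lemma to $M_0,\dots,M_{k-1}$ in turn. This gives numbers
$a_0,\dots,a_{k-1}\leq g$, depending on $\rho$, and a string
\[
\tau_\rho=\theta_0\cdots\theta_{k-1}\in2^n,
\qquad\text{where }\theta_j=w_j(\rho\theta_0\cdots\theta_{j-1},\,g,\,a_j).
\]
For every $j$, at least $g$ of the steps from $\rho$ to $\rho\tau_\rho$ are safe for $M_j$.

\medskip
\noindent\textbf{The capital stays below $1$.}
Fix $\rho$ and $j$. On the strings $\rho\tau$ with $|\tau|\leq n$, the function
$M_j-F_j(\rho)$ satisfies the supermartingale inequality, and it is nonnegative by
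\eqref{eq:floor}. So it at most doubles at each step, and it does not increase at a safe
step. Hence
\[
M_j(\rho\tau_\rho)-F_j(\rho)\;\leq\;2^{n-g}\big(M_j(\rho)-F_j(\rho)\big).
\]
Summing over $j$ and averaging over $\rho$ gives
\[
2^{-h}\sum_{\rho\in2^h}S(\rho\tau_\rho)
\;\leq\;\E_hF+2^{n-g}\,\E_h(S-F)
\;\leq\;S(\emptyset)+\frac2C\;<\;1.
\]
Choose $\rho\in2^h$ with $S(\rho\tau_\rho)<1$, and let $\sigma'=\rho\tau_\rho$.

\medskip
\noindent\textbf{The extension is compressible.}
Consider a machine that has $k$, $C$, $\lambda$ and $w_0,\dots,w_{k-1}$ built in. It reads,
in this order:
\begin{itemize}
\item a self-delimiting code for $g$, of $O(\log g)$ bits, from which it computes $n$ and $r$;
\item the number $t$, in $\lceil\log_2(r+1)\rceil=n-g+O(1)$ bits, from which it computes $h$;
\item the $h$ bits of $\rho$;
\item the numbers $a_0,\dots,a_{k-1}$, in $\lceil\log_2(g+1)\rceil$ bits each.
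\end{itemize}
It then computes $\tau_\rho$ and outputs $\rho\tau_\rho$. The length of each field after
the first is determined by the preceding fields, so the machine is prefix-free. Therefore
\[
K(\sigma')\;\leq\;h+n-g+O(\log g)\;=\;|\sigma'|-g+O(\log g),
\]
with a constant independent of $g$. For large $g$ this is at most $|\sigma'|-d$.\qed

\section{Subclasses of left-c.e.\ supermartingales}\label{sec:subclasses}

The proof needs less than Definition~\ref{def:restricted}. Call a left-c.e.\
supermartingale $M$ \emph{evadable} if it satisfies the conclusion of Lemma~\ref{lem:safe}
with the length $g^2$ replaced by some computable $n_M(g)$, and with the bound $a\leq g$
replaced by $a\leq b_M(g)$ for some computable $b_M(g)=2^{o(g)}$.

\begin{theorem}
Some real that is not 1-random defeats all evadable supermartingales.
\end{theorem}

\begin{proof}
There are countably many evadable supermartingales. Their class is closed under shifts. It
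is also closed under $M\mapsto M^c$, because a step that is safe for $M$ is safe for $M^c$.
In \S\ref{sec:combine}, take $n=\sum_{j<k}n_{M_j}(g)$. The numbers $a_j$ now take $o(g)$
bits, so $K(\sigma')\leq|\sigma'|-g+o(g)$. The rest of \S\ref{sec:defeat} is unchanged.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The separation comes from comparing two costs. A level that is flat up to $2/r$ costs
$\log r$ bits, for any left-c.e.\ strategies with values in $[0,1]$ and total initial
capital at most $1$. Against unrestricted strategies, the estimate of \S\ref{sec:combine}
needs $r$ of order $2^n$ to control a block of $n$ bets, and nothing is saved. Each step
that is known to be safe halves the required $r$ and so saves one bit.

Two problems raised in \cite{BL21} are not settled here. One is the conjecture that a
natural class of strategies can define 1-randomness only if one of its members does. The
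other is whether a real of effective Hausdorff dimension below $1$ can defeat all
single-sided left-c.e.\ supermartingales. Our extensions save about $g$ bits at a length
that is at least exponential in $g$, which is too little to bound the dimension.

\end{document}
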